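\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Crown solutions on an annulus]{A short construction of non-radial solutions to the critical equation on an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35J91; Secondary 35B33}
\keywords{Critical exponent, annulus, sign-changing solutions, Kelvin transform}

\begin{abstract}
Guo, Li, Pistoia and Yan constructed solutions of $-\Delta u=|u|^{\frac4{N-2}}u$ on an annulus, with zero boundary values, which are close to the positive radial solution minus $k$ bubbles placed on a regular polygon, for all large $k$. We give a short proof of their theorem. It applies Schauder's theorem once, in the unweighted supremum norm, and involves no reduced problem and no energy expansion. It also shows that the remainder tends to zero uniformly. For $N=3$ we prove that the concentration rate $k^2$ in the original statement is impossible, and we obtain the solutions with the rate $(k\log k)^2$.
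\end{abstract}

\maketitle

\section{Introduction}

We consider the problem
\begin{equation}\label{main}
\left\{\begin{array}{rll}
-\Delta u&=|u|^{p-1}u &\hbox{in }\Omega,\\
u&=0 &\hbox{on }\partial\Omega,
\end{array}\right.
\qquad p:=\frac{N+2}{N-2},\quad N\ge3,
\end{equation}
in a bounded domain $\Omega\subset\R^N$.

Whether \eqref{main} has a nontrivial solution depends on the shape of $\Omega$. Pohozaev \cite{poho} excluded star-shaped domains. Coron \cite{co} obtained a positive solution when $\Omega$ has a small hole, and Bahri and Coron \cite{bc} did so whenever the reduced $\mathbb Z_2$-homology of $\Omega$ is nontrivial. Many sign-changing solutions exist in sufficiently symmetric domains, as shown by Clapp and Pacella \cite{cp}.

From now on $\Omega:=\{x\in\R^N: a<|x|<b\}$, with $0<a<b$. Radial solutions go back to Kazdan and Warner \cite{kw}, and Ni and Nussbaum \cite{ni} proved that exactly one of them is positive. We call it $u_0$. Non-radial solutions in thin annuli were found by Y.Y.~Li \cite{li} for $N\ge4$. Guo, Li, Pistoia and Yan \cite{glpy} obtained infinitely many non-radial solutions by attaching negative bubbles to $u_0$. Their hypothesis is that
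\begin{equation}\label{nondeg}
v\in H^1_0(\Omega),\quad -\Delta v=pu_0^{p-1}v\quad\Longrightarrow\quad v=0 .
\end{equation}
Its validity for most radii is discussed in \cite[Appendix A]{glpy}. The purpose of this paper is to give a much shorter proof of their result.

\medskip

To state it, put $m:=\frac{N-2}2$, $C_N:=[N(N-2)]^{m/2}$ and
\[
U(y):=C_N(1+|y|^2)^{-m},\qquad U_{\xi,\lambda}(x):=\lambda^mU(\lambda(x-\xi)).
\]
These functions solve $-\Delta U=U^p$ in $\R^N$. We write $PU_{\xi,\lambda}$ for the function in $H^1_0(\Omega)$ with the same Laplacian as $U_{\xi,\lambda}$. For an integer $k$ let
\[
\xi_j^*:=\Bigl(\cos\tfrac{2\pi(j-1)}k,\ \sin\tfrac{2\pi(j-1)}k,\ 0,\dots,0\Bigr),\qquad j=1,\dots,k.
\]
Let $H_s$ consist of the functions in $H^1_0(\Omega)$ that are even in each of $x_2,\dots,x_N$ and invariant under the rotation by $2\pi/k$ of the $(x_1,x_2)$-plane.

\begin{theorem}\label{thm}
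Let $N\ge3$ and assume \eqref{nondeg}. For every sufficiently large integer $k$, problem \eqref{main} has a non-radial sign-changing solution
\begin{equation}\label{form}
u_k=u_0-\sum_{j=1}^kPU_{r_k\xi_j^*,\lambda_k}+\varphi_k .
\end{equation}
There is $\ell_0>0$ such that, as $k\to\infty$,
\begin{itemize}
\item[(i)] $r_k\to r_0:=\sqrt{ab}$, which is the only maximum point of $r^{\frac{N-2}2}u_0(r)$ on $[a,b]$;
\item[(ii)] $\lambda_k/k^2\to\ell_0$ if $N\ge4$, and $\lambda_k/(k\log k)^2\to\ell_0$ if $N=3$;
\item[(iii)] $\varphi_k\in H_s$ and $\|\varphi_k\|_{H^1_0(\Omega)}+\|\varphi_k\|_{L^\infty(\Omega)}\to0$.
\end{itemize}
\end{theorem}

For $N\ge4$ this is \cite[Theorem 1.1]{glpy}, with the value of $r_0$ and the uniform convergence of $\varphi_k$ added. For $N=3$ the arXiv version of \cite{glpy}, to which we refer throughout, asserts that $\lambda_k/k^2\to\ell_0$. We show in Proposition~\ref{prop:three} that no solutions with this rate satisfy the other conclusions, so that (ii) has to be corrected in this dimension.

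\medskip

Solutions of this shape were discovered in $\R^N$ by del Pino, Musso, Pacard and Pistoia \cite{dmpp}, and the logarithm for $N=3$ already appears there. The proof in \cite{glpy} is a Lyapunov--Schmidt reduction in the weighted norms of Wei and Yan \cite{wy}. It solves a projected problem with two multipliers, estimates the error separately in several ranges of dimensions, expands the reduced energy and maximizes it over $(\lambda,r)$. The recent extension to Hamiltonian systems by Guo and Xuanyuan \cite{gx} follows the same scheme.

Three observations let us avoid these steps. First, although the Kelvin transform is set aside in \cite{glpy}, the inversion in the sphere $|x|=\sqrt{ab}$ preserves both $\Omega$ and $u_0$. This determines $r$ in terms of $\lambda$. Second, near one vertex the other bubbles add up to a bounded function, and $\lambda$ can be chosen so that it cancels $u_0$ there. The remainder is then small in the plain supremum norm, and a single dominated convergence lemma handles both the linear theory and the error in all dimensions. Third, the defect in this cancellation enters the equation linearly, in a direction that compensates for the dilations of the bubbles. We can therefore solve for $\lambda$ and $\varphi$ together, and no multiplier appears.

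Several ingredients are borrowed. The Kelvin invariant bubbles are those of \cite{dmpp}; see also \cite{cmp}, where this symmetry removes a translation mode in a blow-up argument with $k$ fixed. Proving the linear estimate by blow-up is standard \cite{dfm,wy}. Finding parameters and correction by one application of Schauder's theorem is familiar from geometric gluing, notably from the work of Kapouleas \cite{ka}. Apart from textbook facts, the only result we quote is the non-degeneracy of $U$ \cite{be,rey}:
\begin{equation}\label{kernel}
\Psi\in D^{1,2}(\R^N),\ \ -\Delta\Psi=pU^{p-1}\Psi\quad\Longrightarrow\quad
\Psi\in\operatorname{span}\{Z,\partial_1U,\dots,\partial_NU\},
\end{equation}
where $Z:=mU+y\cdot\nabla U$ is the solution generated by dilations.

\medskip

In Section~\ref{s2} we set up and solve the fixed point problem. Theorem~\ref{thm} is deduced in Section~\ref{s3}. Appendix~\ref{app}, which the proof does not use, rules out the rate $k^2$ for $N=3$.

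\section{The fixed point problem}\label{s2}

We begin with the symmetry of $u_0$.

\begin{lemma}\label{lem:sym}
The function $r^mu_0(r)$ is invariant under $r\mapsto ab/r$, and $\sqrt{ab}$ is its only maximum point.
\end{lemma}

\begin{proof}
The function $w(\theta):=e^{m\theta}u_0(e^\theta)$ is positive in $(\log a,\log b)$, vanishes at the endpoints and solves $w''=m^2w-w^p$. If $\theta_0$ is a maximum point, then $w(\theta_0+\theta)$ and $w(\theta_0-\theta)$ solve the same Cauchy problem. Hence they coincide and reach zero at the same time, so $\theta_0$ is the midpoint of the interval.
\end{proof}

The dilation $u\mapsto r_0^mu(r_0\,\cdot)$ preserves the equation, the Dirichlet integral and \eqref{nondeg}, and it takes $PU_{\xi,\lambda}$ to $PU_{\xi/r_0,r_0\lambda}$. So we assume in Sections~\ref{s2} and \ref{s3} that $ab=1$. Then $u_0$ is \emph{Kelvin invariant}, that is, it satisfies $u(x)=|x|^{2-N}u(x/|x|^2)$.

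Put $d_j:=|\xi_j^*-\xi_1^*|=2\sin\frac{\pi(j-1)}k$ and $\sigma_k:=\sum_{j=2}^kd_j^{2-N}$. On $(0,\frac\pi2]$ we have $\sin\theta\ge\frac2\pi\theta$, and $\frac1{\sin\theta}-\frac1\theta$ is bounded. Therefore $d_j\ge4/k$ for $j\ge2$, $\sum_{j\ge2}d_j^{-2/3}\le Ck$, and
\begin{equation}\label{sigma}
\frac{\sigma_k}{k^{N-2}}\to2\sum_{i=1}^\infty(2\pi i)^{2-N}\quad\hbox{if }N\ge4,\qquad
\frac{\sigma_k}{k\log k}\to\frac1\pi\quad\hbox{if }N=3 .
\end{equation}
For $|t|\le\frac12$ and $k$ large, we define $\lambda$ and $r$ by
\begin{equation}\label{para}
C_N\lambda^{-m}\sigma_k=(1-t)\,u_0(1),\qquad r:=\sqrt{1-\lambda^{-2}} .
\end{equation}
By \eqref{sigma}, in every dimension,
\begin{equation}\label{size}
\lambda\ge ck^2\qquad\hbox{and}\qquad k\lambda^{-m}\to0 .
\end{equation}
The constants $c,C>0$ never depend on $k$ or $t$, and limits are taken as $k\to\infty$ along an arbitrary sequence of pairs $(k,t_k)$. We set
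\[
\xi_j:=r\xi_j^*,\quad U_j:=U_{\xi_j,\lambda},\quad S:=\sum_{j=1}^kPU_j,\quad V:=p\sum_{j=1}^kU_j^{p-1},\quad V_0:=pu_0^{p-1}.
\]
Our choice of $r$ gives $U_j(x)=C_N\lambda^{-m}(1+|x|^2-2x\cdot\xi_j)^{-m}$, so each $U_j$ is Kelvin invariant.

Let $G$ be the inverse of $-\Delta$ in $\Omega$ with zero boundary values, and let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^N$. Then $|Gg|\le G|g|\le\Gamma*|g|$, where $g$ is extended by zero. The operator $G$ is bounded on $L^1(\Omega)$ and compact from $L^N(\Omega)$ to $C(\overline\Omega)$. We shall also use
\begin{equation}\label{conv}
\bigl(\Gamma*(1+|\cdot|)^{-2-\alpha}\bigr)(y)\le C_\alpha(1+|y|)^{-\alpha},\qquad 0<\alpha<N-2 .
\end{equation}
This is clear for $|y|\le1$. For $|y|\ge1$ it holds because $\Gamma*|\cdot|^{-2-\alpha}$ is finite, radial and homogeneous of degree $-\alpha$.

Let $X$ be the space of Kelvin invariant functions in $C(\overline\Omega)$ having the symmetries of $H_s$, with the supremum norm $\|\cdot\|$. Put $X_0:=\{\varphi\in X:\varphi(e_1)=0\}$, where $e_1=\xi_1^*$, so that $X=X_0\oplus\R u_0$. Let $Y$ be the space of bounded functions $g$ on $\Omega$ having the symmetries of $H_s$ and satisfying $g(x)=|x|^{-N-2}g(x/|x|^2)$. Since the inversion maps $\Omega$ onto itself, Kelvin's identity for the Laplacian gives $G(Y)\subset X\cap H_s$. Since $(N-2)p=N+2$, the functions $|v|^{p-1}w$, $Vw$ and $\sum_jU_j^p$ belong to $Y$ whenever $v,w\in X$. In particular $S\in X$.

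Finally, let $\Sigma$ be the unit circle of the $(x_1,x_2)$-plane, and write
\[
\Omega_1:=\{x\in\Omega:|x-\xi_1|\le|x-\xi_j|\hbox{ for all }j\},\qquad \tilde g(y):=g(\xi_1+y/\lambda).
\]
The rotated copies of $\Omega_1$ cover $\Omega$. By \eqref{size}, $\xi_1+y/\lambda\in\Omega_1$ if $y$ stays bounded and $k$ is large.

\begin{lemma}\label{lem:sums}
The following estimates hold.
\begin{itemize}
\item[(a)] In $\Omega_1$ we have $\sum_{j\ge2}U_j+|S-U_1|\le C$.
\item[(b)] $\sum_jU_j$, $S$ and $V$ tend to $0$ locally uniformly in $\Omega\setminus\Sigma$.
\item[(c)] $\tilde S-\tilde U_1-(1-t)u_0(1)\to0$ and $\lambda^{-2}\tilde V\to pU^{p-1}$ locally uniformly in $\R^N$.
\item[(d)] $\int_\Omega V\to0$, and $\sum_{j\ge2}\Gamma*U_j^{p-1}\to0$ uniformly in $\Omega_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $U_j(x)\le C_N\lambda^{-m}|x-\xi_j|^{2-N}$, and the maximum principle gives $PU_j\ge0$ and $0\le U_j-PU_j\le C\lambda^{-m}$. By \eqref{size}, this proves (b) and shows that $S-\sum_jU_j\to0$ uniformly in $\Omega$.

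If $x\in\Omega_1$, then $|x-\xi_j|\ge\frac12|\xi_j-\xi_1|\ge cd_j$. Hence $\sum_{j\ge2}U_j(x)\le C\lambda^{-m}\sigma_k\le C$, which gives (a).

For bounded $y$ and $j\ge2$ we have $|\xi_1+y/\lambda-\xi_j|=d_j(1+O(k/\lambda))$. Thus
\[
\sum_{j\ge2}\tilde U_j(y)=C_N\lambda^{-m}\sigma_k(1+o(1))=(1-t)u_0(1)+o(1).
\]
Also $\lambda^{-2}\tilde V=pU^{p-1}+O(k\lambda^{-2})$ by (a). This proves (c).

Last, $U_j^{p-1}\le C\lambda^2(1+\lambda|x-\xi_j|)^{-8/3}$. Since $\frac83<N$, we get $\int_\Omega V\le Ck\lambda^{-2/3}$. By \eqref{conv} with $\alpha=\frac23$,
\begin{equation}\label{tail}
\Gamma*U_j^{p-1}\le C(1+\lambda|x-\xi_j|)^{-2/3}.
\end{equation}
So the sum in (d) is at most $C\sum_{j\ge2}(\lambda d_j)^{-2/3}\le Ck\lambda^{-2/3}$ in $\Omega_1$, and $k\lambda^{-2/3}\to0$ by \eqref{size}.
\end{proof}

The next lemma takes the place of the weighted norms.

\begin{lemma}\label{lem:dom}
Let $g_k\in Y$ satisfy $|g_k|\le M(1+V)$ for a constant $M$. Suppose that $g_k\to0$ pointwise in $\Omega\setminus\Sigma$ and that $\lambda^{-2}\tilde g_k\to0$ locally uniformly in $\R^N$. Then $\|Gg_k\|\to0$.
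\end{lemma}

\begin{proof}
By symmetry it is enough to estimate $G|g_k|$ in $\Omega_1$. We have
\[
|g_k|\le\min\{|g_k|,M\}+h_k+Mp\sum_{j\ge2}U_j^{p-1},\qquad h_k:=\min\{|g_k|,MpU_1^{p-1}\}.
\]
The first term tends to $0$ in $L^N(\Omega)$ by dominated convergence, and the last is covered by Lemma~\ref{lem:sums}(d). The function $\lambda^{-2}\tilde h_k$ is at most $C(1+|y|)^{-4}$ and tends to $0$ locally uniformly. Hence it is at most $\eta_k(1+|y|)^{-8/3}$ with $\eta_k\to0$, and \eqref{conv} gives $\Gamma*h_k\le C\eta_k$.
\end{proof}

We now consider the linear operator
\[
L_t:X_0\times\R\to X,\qquad L_t(\varphi,s):=\varphi-G\bigl[V_0\varphi+V(\varphi+su_0)\bigr],
\]
where $X_0\times\R$ carries the norm $\|\varphi\|+|s|$.

\begin{lemma}\label{lem:lin}
For $k$ large and $|t|\le\frac12$, the operator $L_t$ is invertible and $\|L_t^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The operator $L_t$ is a compact perturbation of the isomorphism $(\varphi,s)\mapsto\varphi+su_0$. By the Fredholm alternative, it suffices to exclude a sequence with $k\to\infty$,
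\[
\|\varphi_k\|+|s_k|=1\qquad\hbox{and}\qquad\|L_{t_k}(\varphi_k,s_k)\|\to0 .
\]
We pass to subsequences without mention. Put $g_k:=V(\varphi_k+s_ku_0)$ and $\psi_k:=Gg_k$.

\smallskip
\emph{Step 1: the limit in $\Omega$.} By compactness, $G[V_0\varphi_k]$ converges uniformly to some $v$. By Lemma~\ref{lem:sums}(d), $\psi_k\to0$ in $L^1(\Omega)$. Hence $\varphi_k\to v$ in $L^1(\Omega)$ and $v=G[V_0v]$. So $v=0$ by \eqref{nondeg}, that is,
\begin{equation}\label{close}
\|\varphi_k-\psi_k\|\to0 .
\end{equation}

\emph{Step 2: the limit at a vertex.} By \eqref{tail} and Lemma~\ref{lem:sums}(c),(d), on compact sets we have $|\tilde\psi_k|\le C(1+|y|)^{-2/3}+o(1)$, and $-\Delta\tilde\psi_k=\lambda^{-2}\tilde g_k$ is bounded. Elliptic estimates and \eqref{close} show that $\tilde\psi_k$ and $\tilde\varphi_k$ converge locally uniformly to the same function $\Psi$. With $\tau:=u_0(1)\lim s_k$, it satisfies $|\Psi|\le C(1+|y|)^{-2/3}$ and $-\Delta\Psi=pU^{p-1}(\Psi+\tau)$. By Liouville's theorem,
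\begin{equation}\label{limit}
\Psi=\Gamma*\bigl(pU^{p-1}(\Psi+\tau)\bigr),\qquad\hbox{and likewise}\qquad Z=\Gamma*\bigl(pU^{p-1}Z\bigr).
\end{equation}
Multiply the first identity by $U^{p-1}Z$, integrate, and use the second. Fubini's theorem applies because $|Z|\le mU$ and $\Gamma*U^p=U$. We obtain $\tau\int U^{p-1}Z=0$. But
\[
p\int U^{p-1}Z=(pm-N)\int U^p=-m\int U^p\ne0 .
\]
Hence $\tau=0$, and so $s_k\to0$.

Repeated use of \eqref{conv} in \eqref{limit} now gives $|\Psi|\le C_\alpha(1+|y|)^{-\alpha}$ for every $\alpha<N-2$. Thus $U^{p-1}\Psi\in L^{\frac{2N}{N+2}}(\R^N)$ and $\Psi\in D^{1,2}(\R^N)$. The function $\Psi$ inherits evenness in $y_2,\dots,y_N$ from $\varphi_k$. Since $\xi_1=e_1+O(\lambda^{-2})$, for bounded $y$ the inversion sends $\xi_1+y/\lambda$ to $\xi_1+(\bar y+o(1))/\lambda$, where $\bar y=(-y_1,y_2,\dots,y_N)$. So the Kelvin invariance of $\varphi_k$ makes $\Psi$ even in $y_1$ as well. By \eqref{kernel}, $\Psi$ is a multiple of $Z$. Since $\Psi(0)=\lim\varphi_k(e_1)=0$ and $Z(0)\ne0$, we conclude that $\Psi=0$.

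\smallskip
\emph{Step 3: conclusion.} By Step 2 and Lemma~\ref{lem:sums}(b),(c), the functions $g_k$ satisfy the hypotheses of Lemma~\ref{lem:dom}. Hence $\|\psi_k\|\to0$, and \eqref{close} gives $\|\varphi_k\|+|s_k|\to0$, a contradiction.
\end{proof}

We turn to the nonlinear problem. Write $f(u):=|u|^{p-1}u$. The function $u_0-S+\varphi$ solves \eqref{main} if
\begin{equation}\label{eq}
\varphi=G\Bigl[f(u_0-S+\varphi)-f(u_0)+\sum_{j=1}^kU_j^p\Bigr].
\end{equation}

\begin{proposition}\label{prop:fix}
For every large $k$, equation \eqref{eq} has a solution $(\varphi_k,t_k)\in X_0\times[-\frac12,\frac12]$, and $\|\varphi_k\|+|t_k|\to0$.
\end{proposition}

The bracket in \eqref{eq} equals $V_0\varphi+V(\varphi+tu_0)+Q(\varphi)+R(\varphi,t)$, where
\begin{align*}
Q(\varphi)&:=f(u_0+\varphi)-f(u_0)-V_0\varphi,\\
R(\varphi,t)&:=f(u_0+\varphi-S)-f(u_0+\varphi)+\sum_{j=1}^kU_j^p-V(\varphi+tu_0).
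\end{align*}
Both functions belong to $Y$ when $\varphi\in X$. So, for $\varphi\in X_0$, equation \eqref{eq} reads
\begin{equation}\label{fix}
(\varphi,t)=T(\varphi,t):=L_t^{-1}G\bigl[Q(\varphi)+R(\varphi,t)\bigr].
\end{equation}
Put $q:=\min\{p,2\}>1$. Since $f'$ is locally H\"older continuous with exponent $q-1$,
\begin{equation}\label{Q}
|Q(\varphi)|\le C\|\varphi\|^q\qquad\hbox{if }\|\varphi\|\le1 .
\end{equation}
It remains to estimate $R$.

\begin{lemma}\label{lem:err}
For $\varphi\in X$ with $\|\varphi\|\le1$ and $|t|\le\frac12$, we have $|R(\varphi,t)|\le C(1+V)$. The supremum $\eps_k$ of $\|GR(\varphi,t)\|$ over all such $(\varphi,t)$ tends to $0$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:dom} along an arbitrary sequence of such pairs. Put $h:=u_0+\varphi-(S-U_1)$. By Lemma~\ref{lem:sums}(a), $h$ and $\sum_{j\ge2}U_j^p$ are bounded in $\Omega_1$. Hence
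\begin{equation}\label{R}
R=f(h-U_1)-f(-U_1)-V(\varphi+tu_0)+O(1)\qquad\hbox{in }\Omega_1 .
\end{equation}
The mean value theorem gives $|f(h-U_1)-f(-U_1)|\le C(1+U_1^{p-1})$. So $|R|\le C(1+V)$ in $\Omega_1$, and by symmetry in $\Omega$. By Lemma~\ref{lem:sums}(b), $R\to0$ pointwise in $\Omega\setminus\Sigma$.

Now let $y$ range over a compact set. There $\tilde U_1=\lambda^mU\to\infty$, so
\[
f(\tilde h-\tilde U_1)-f(-\tilde U_1)=p\tilde U_1^{p-1}(\tilde h+o(1))=\lambda^2pU^{p-1}(\tilde h+o(1)).
\]
By Lemma~\ref{lem:sums}(c), $\tilde h=\tilde\varphi+tu_0(1)+o(1)$ and $\tilde V=\lambda^2(pU^{p-1}+o(1))$. The leading terms in \eqref{R} therefore cancel, and $\lambda^{-2}\tilde R\to0$ uniformly on this set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fix}]
By \eqref{Q} and Lemmas~\ref{lem:lin} and \ref{lem:err}, there is a constant $C_0$ such that, for $\delta\le\frac12$, the map $T$ sends the closed ball of radius $\delta$ in $X_0\times\R$ into the closed ball of radius $C_0(\delta^q+\eps_k)$. Take $\delta=\delta_k:=2C_0\eps_k$, which tends to $0$. Since $q>1$, the first ball is mapped into itself when $k$ is large.

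For fixed $k$, the functions $U_j$ and $PU_j$ depend continuously on $t$ in $C(\overline\Omega)$. Hence $t\mapsto L_t^{-1}$ is norm continuous on $[-\frac12,\frac12]$, and $Q+R$ is a bounded continuous map from the ball into $L^\infty(\Omega)$. As $G$ is compact, $T$ is continuous and has relatively compact image. Schauder's theorem gives a solution of \eqref{fix} with $\|\varphi_k\|+|t_k|\le\delta_k$.
\end{proof}

\section{Proof of the main theorem}\label{s3}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $(\varphi_k,t_k)$ from Proposition~\ref{prop:fix}, and let $\lambda_k,r_k$ be given by \eqref{para} with $t=t_k$. By \eqref{eq}, the function \eqref{form} is a bounded, hence classical, solution of \eqref{main}.

Since $r_k\to1$, statement (i) follows from Lemma~\ref{lem:sym}. Since $t_k\to0$, we have
\[
\lambda_k=\Bigl(\frac{C_N\sigma_k}{u_0(1)}\Bigr)^{\frac2{N-2}}(1+o(1)),
\]
and (ii) follows from \eqref{sigma}. For (iii), note that $\varphi_k\in G(Y)\subset H_s$, and that $|\Delta\varphi_k|\le C(1+V)$ by \eqref{Q} and Lemma~\ref{lem:err}. Thus, by Lemma~\ref{lem:sums}(d),
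\[
\int_\Omega|\nabla\varphi_k|^2\le C\|\varphi_k\|\int_\Omega(1+V)\le C\|\varphi_k\|\to0 .
\]
Finally, Lemma~\ref{lem:sums}(a),(b) gives $u_k(r_ke_1)\to-\infty$ and $u_k(r_ke_N)\to u_0(1)>0$, where $e_N=(0,\dots,0,1)$. So $u_k$ is non-radial and changes sign, and infinitely many of the $u_k$ are distinct.
\end{proof}

\appendix

\section{The concentration rate in dimension three}\label{app}

For $N=3$ the sum $\sigma_k$ has order $k\log k$, whereas the energy expansion in \cite{glpy} treats it as having order $k$. The following statement shows that this affects the result and not only its proof.

\begin{proposition}\label{prop:three}
Let $N=3$, $r_k\to r_*\in(a,b)$ and $\lambda_k/k^2\to\ell\in(0,\infty)$. If the functions \eqref{form} solve \eqref{main}, then $\|\varphi_k\|_{H^1_0(\Omega)}$ does not tend to $0$.
\end{proposition}

\begin{proof}
Write $U_j:=U_{r_k\xi_j^*,\lambda_k}$. Fix a closed ball $B\subset\Omega$ disjoint from the circle $r_*\Sigma$. The Green function of $\Omega$ is bounded below by a positive constant when one variable is in $B$ and the other is near this circle. The integral of $U_j^5$ over the ball of radius $1/\lambda_k$ about $r_k\xi_j^*$ is a fixed multiple of $\lambda_k^{-1/2}$. Hence, in $B$ and for $k$ large,
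\[
\sum_jPU_j\ge ck\lambda_k^{-1/2}\ge c_0>0,\qquad \sum_jU_j^5\le Ck\lambda_k^{-5/2}\to0 .
\]
Let $\eta\ge0$ be a nonzero smooth function supported in $B$. Then
\[
\int\nabla\varphi_k\cdot\nabla\eta=\int\Bigl(u_k^5-u_0^5+\sum_jU_j^5\Bigr)\eta
\le\int\bigl((u_0-c_0+\varphi_k)^5-u_0^5\bigr)\eta+o(1).
\]
If $\varphi_k\to0$ in $H^1_0(\Omega)$, and therefore in $L^6(\Omega)$, we obtain $0\le\int((u_0-c_0)^5-u_0^5)\eta$. This is false, because the integrand is negative wherever $\eta>0$.
\end{proof}

\end{document}
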